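\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphcorollary}[alphtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}

\title{Tiling in groups with free subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of MacManus and Mineh that acylindrically hyperbolic groups are monotileable. The argument is combinatorial, and shows that in any group with a nonabelian free subgroup, each finite subset lies in a finite tile. As a consequence, all Artin groups and all cocompactly cubulated groups are monotileable.
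\end{abstract}

\maketitle

\section{Introduction}

A subset $T$ of a group $G$ is a \emph{tile} if $G=\bigsqcup_{c\in C}cT$ for some $C\subset G$. We call $G$ \emph{monotileable} when each of its finite subsets can be enlarged to a finite tile. The following problem goes back to Chou \cite{Chou} and Weiss \cite{Weiss}.

\begin{question*}
Are all groups monotileable?
\end{question*}

Chou gave a positive answer for elementary amenable groups and for residually finite groups, and proved that the property passes to extensions and directed unions \cite{Chou}. A stronger condition, in which the tiles form a coherent sequence, is studied in \cite{GJS} and more recently in \cite{CMR}.

Negative curvature entered the subject with Akhmedov's proof that word-hyperbolic groups are monotileable \cite{Akhmedov}. MacManus and Mineh \cite{MM} adapted his method to a much larger class.

\begin{alphtheorem}[MacManus--Mineh]\label{thmA}
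Every acylindrically hyperbolic group is monotileable.
\end{alphtheorem}

Their proof first reduces to countable groups without nontrivial finite normal subgroups. It then analyses fixed sets in the boundary of a hyperbolic Cayley graph to find a special loxodromic element, called a swinger. Finally, it uses thin-triangle estimates to build a tiling in two stages.

The purpose of this note is to give a simpler proof, in which none of these steps appears. All that we need to know about an acylindrically hyperbolic group is that it contains a free group of rank two.

\begin{alphtheorem}\label{thmB}
Every group with a nonabelian free subgroup is monotileable.
\end{alphtheorem}

To our knowledge, Theorem~\ref{thmB} is new. Its proof quotes only the Lov\'asz local lemma and the compactness of $\{0,1\}^G$, and it applies to groups of any cardinality. Our tiles are larger than those of \cite{Akhmedov,MM}, where a single added element suffices once the maximal finite normal subgroup is trivial. We do not recover that refinement.

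Combining Theorem~\ref{thmB} with known forms of the Tits alternative gives the following.

\begin{alphcorollary}\label{corC}
One-relator groups, Artin groups, and groups acting properly and cocompactly on $\operatorname{CAT}(0)$ cube complexes are monotileable.
\end{alphcorollary}

One-relator groups and many Artin groups, including the two-dimensional ones, were treated in \cite{MM}. The last class contains the simple groups of Burger and Mozes \cite{BM}, whose monotileability was left open there.

\medskip

Here is the plan of the proof. Given a finite set $F\subset G$, our tile is $F\cup S$, where $S$ is a large basis of a free subgroup. The translates of $S$ fit together as a forest. Hence we can mark a root in each of them so that, with their roots removed, they are pairwise disjoint. Almost all of the translates through a given point are rooted at that point, which leaves a great deal of choice.

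Attaching a copy of $F$ to each translate creates new overlaps. However, each copy of $F$ is involved in a number of overlaps bounded in terms of $|F|$ alone. If $S$ is large and in general position, a random selection removes the overlaps and still leaves two translates rooted at each point. A greedy argument turns two translates per point into a tiling.

Several of these ideas have precedents. We take from \cite{Akhmedov,MM} the strategy of adding elements in general position to $F$ and then placing tiles greedily. Rooting a forest is the usual way to decompose a free group paradoxically; for tiles in free groups themselves, see \cite{AF}. Erd\H{o}s and Lov\'asz \cite{EL} already combined the local lemma with compactness to control all translates of a finite set. The lemma was used to select independent transversals by Alon \cite{Alon}, and to build configurations on general groups in \cite{ABT}.

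\section{Preliminaries}

Throughout, $G$ is a group, translates are left translates, and $|A|$ is the cardinality of a set $A$. We start with a criterion for a set to tile.

\begin{lemma}\label{lem:criterion}
Let $T\subset G$ be finite. Suppose that for every finite $X\subset G$ there are translates $T_{x,i}$ of $T$, indexed by $x\in X$ and $i\in\{1,2\}$, such that $x\in T_{x,i}$ and the $2|X|$ sets $T_{x,i}-\{x\}$ are pairwise disjoint. Then $T$ is a tile.
\end{lemma}

\begin{proof}
Fix $X$ and the translates $T_{x,i}$. We show by induction on $|Y|$ that each $Y\subset X$ is covered by a pairwise disjoint subfamily of $\{T_{y,j}: y\in Y,\ j=1,2\}$. This is clear when $Y$ is empty. Otherwise, at most $|Y|$ of the $2|Y|$ disjoint sets $T_{y,j}-\{y\}$ can meet $Y$, so there are $x\in Y$ and $i$ with $T_{x,i}\cap Y=\{x\}$. Apply the inductive hypothesis to $Y-\{x\}$. If the resulting family covers $x$, we are done. If not, we add $T_{x,i}$ to it. This set misses each member $T_{y,j}$ of the family, because $x\notin T_{y,j}$, $y\notin T_{x,i}$, and $T_{x,i}-\{x\}$ is disjoint from $T_{y,j}-\{y\}$.

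Thus every finite subset of $G$ is covered by pairwise disjoint translates of $T$. It follows that the closed subsets
\[
    \{C\subset G : |C\cap xT^{-1}|=1\},\qquad x\in G,
\]
of the compact space $\{0,1\}^G$ have the finite intersection property. If $C$ belongs to all of them, then $G=\bigsqcup_{c\in C}cT$.
\end{proof}

\subsection{Free subsets}

A subset of $G$ is \emph{free} if it is a free basis of the subgroup that it generates.

\begin{lemma}\label{lem:roots}
Let $S\subset G$ be a nonempty free subset. One can choose an element $\rho(c)\in cS$ for each $c\in G$ so that the sets $S_c=cS-\{\rho(c)\}$, $c\in G$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Take two copies of $G$, whose elements we call \emph{centres} and \emph{points}, and join the centre $c$ to each point of $cS$. A cycle in this bipartite graph would give a relation $s_1s_2^{-1}\cdots s_{2m-1}s_{2m}^{-1}=1$ with $m\geq1$, $s_j\in S$ and $s_j\neq s_{j+1}$. As $S$ is free, the graph is therefore a forest. Root each component at a point, and let $\rho(c)$ be the parent of the centre $c$. Then $S_c$ is the set of children of $c$, and no vertex has two parents.
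\end{proof}

\subsection{The local lemma}

We use the Lov\'asz local lemma \cite{EL} in its usual symmetric form.

\begin{lemma}[{\cite[Corollary~5.1.2]{AS}}]\label{lem:LLL}
Consider finitely many events, each of probability at most $p$. Suppose that each event is mutually independent of a subfamily consisting of all but at most $\Delta$ of the events, where the event itself is counted among the $\Delta$ exceptions. If $ep\Delta\leq1$, then with positive probability none of the events occurs.
\end{lemma}

\subsection{Acylindrical actions}

A group is \emph{acylindrically hyperbolic} if it has a nonelementary acylindrical action on a hyperbolic geodesic space; see \cite{Osin} for background. The next fact is standard, and is our only use of this definition.

\begin{lemma}\label{lem:free}
An acylindrically hyperbolic group has a nonabelian free subgroup.
\end{lemma}

\begin{proof}
By \cite[Theorem~1.1]{Osin}, the group contains two loxodromic elements with disjoint pairs of fixed points in the boundary. By the ping-pong lemma, sufficiently high powers of two such isometries generate a free group of rank two \cite[\S8.2]{Gromov}.
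\end{proof}

\section{Spreaders and tiles}

Fix a finite nonempty subset $F\subset G$. The general position that we require is the following.

\begin{definition}
A finite free subset $S\subset G$ is an \emph{$F$-spreader} if, for $T=F\cup S$, the sets $s^{-1}FT^{-1}$, $s\in S$, are pairwise disjoint.
\end{definition}

Note that $bT$ meets $cF$ exactly when $b\in cFT^{-1}$. So the definition says that, among the translates $xs^{-1}T$ through a point $x$, no two have their copies of $F$ met by a common translate of $T$. This will provide independence in the random selection.

\begin{proposition}\label{prop:tile}
If $S$ is an $F$-spreader and $|S|$ is sufficiently large in terms of $|F|$, then $T=F\cup S$ is a tile of $G$.
\end{proposition}

\begin{proof}
Write $n=|F|$, $k=|S|$ and $q=2^{-n(n+1)}$. Since $q$ does not depend on $k$, we may assume that $k\geq3$ is so large that
\begin{equation}\label{eq:k}
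    e\cdot k(1-q)^{k-2}\cdot\big(kn(n+k)\big)^2\leq1.
\end{equation}
Let $\rho$ and the sets $S_c$ be given by Lemma~\ref{lem:roots}. Each $x\in G$ lies in $cS$ for exactly $k$ elements $c$, namely those of $xS^{-1}$, and lies in $S_c$ for at most one. Hence
\begin{equation}\label{eq:fibre}
    \rho^{-1}(x)\subset xS^{-1}\qquad\text{and}\qquad|\rho^{-1}(x)|\geq k-1.
\end{equation}

For $c\in G$, define
\[
    N(c)=\{b\in G : cF\cap(bF\cup S_b)\neq\emptyset\}.
\]
Each of the $n$ elements of $cF$ lies in $bF$ for $n$ values of $b$, and in $S_b$ for at most one. Therefore
\begin{equation}\label{eq:N}
    c\in N(c)\subset cFT^{-1}\qquad\text{and}\qquad|N(c)|\leq n(n+1).
\end{equation}
Given a subset $R\subset G$, say that $c$ is \emph{isolated} if $R\cap N(c)=\{c\}$. If $b$ and $c$ are distinct isolated elements, then $b\notin N(c)$, $c\notin N(b)$ and $S_b\cap S_c=\emptyset$. Thus $bF\cup S_b$ and $cF\cup S_c$ are disjoint, and in particular
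\begin{equation}\label{eq:disjoint}
    \big(bT-\{\rho(b)\}\big)\cap\big(cT-\{\rho(c)\}\big)=\emptyset.
\end{equation}

Now let $X\subset G$ be finite. Put $W=S^{-1}FT^{-1}$, so that $|W|\leq kn(n+k)$, and choose a subset $R$ of the finite set $XW$ uniformly at random. For $x\in X$, let $E_x$ be the event that $\rho^{-1}(x)$ contains fewer than two isolated elements.

By \eqref{eq:fibre}, \eqref{eq:N} and the definition of a spreader, the sets $N(c)$ with $c\in\rho^{-1}(x)$ are pairwise disjoint subsets of $xW$. Hence the elements of $\rho^{-1}(x)$ are isolated independently of one another, each with probability $2^{-|N(c)|}\geq q$. Fix $k-1$ of these elements. If $E_x$ occurs, then some $k-2$ of them all fail to be isolated, so
\[
    \mathbb{P}(E_x)\leq k(1-q)^{k-2}.
\]
Moreover, $E_x$ is determined by $R\cap xW$. It is therefore mutually independent of the events $E_y$ with $y\notin xWW^{-1}$, and these are all but at most $|W|^2$ of the events. By \eqref{eq:k} and Lemma~\ref{lem:LLL}, there is a choice of $R$ for which no $E_x$ occurs.

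For this $R$ and each $x\in X$, pick distinct isolated elements $c_{x,1},c_{x,2}\in\rho^{-1}(x)$, and set $T_{x,i}=c_{x,i}T$. Then $x\in T_{x,i}$, and the sets $T_{x,i}-\{x\}$ are pairwise disjoint by \eqref{eq:disjoint}. Lemma~\ref{lem:criterion} now shows that $T$ is a tile.
\end{proof}

\section{Finding spreaders in groups with free subgroups}

To produce a spreader we need only avoid finitely many coincidences.

\begin{proposition}\label{prop:exist}
Suppose that $G$ has a nonabelian free subgroup, and let $F\subset G$ be finite and nonempty. Then $G$ contains an $F$-spreader of each cardinality $k\geq1$.
\end{proposition}

\begin{proof}
A nonabelian free group contains an infinite free subset, so $G$ contains one, say $B$. Different ordered pairs $(a,b)$ of distinct elements of $B$ give different elements $ba^{-1}$. After discarding finitely many elements of $B$, we may therefore assume that none of these lies in $FF^{-1}FF^{-1}$. Choose $A\subset B$ with $|A|=k$. By our assumption, the finite set
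\[
    D=\bigcup_{a,b\in A,\ a\neq b}F^{-1}ba^{-1}F
\]
is disjoint from $F^{-1}F$.

For $z\in B-A$, put $S=Az$ and $T=F\cup S$. The set $S$ is free, since $Az\cup\{z\}$ is obtained from $A\cup\{z\}$ by Nielsen transformations. Every element of $T^{-1}T$ outside $F^{-1}F$ has one of the forms
\[
    f^{-1}az,\qquad z^{-1}a^{-1}f,\qquad z^{-1}a^{-1}bz,
\]
with $f\in F$, $a,b\in A$ and $a\neq b$. Each of these finitely many expressions is an injective function of $z\in B-A$; for the third, this is because it is a reduced word in $B$. As $D$ is finite and does not depend on $z$, we can choose $z$ so that $T^{-1}T\cap D=\emptyset$.

Then $S$ is an $F$-spreader. Indeed, suppose that $(az)^{-1}ft^{-1}=(bz)^{-1}gu^{-1}$, where $a,b\in A$ are distinct, $f,g\in F$ and $t,u\in T$. Rearranging gives $g^{-1}ba^{-1}f=u^{-1}t$, which is an element of $D\cap T^{-1}T$, a contradiction.
\end{proof}

\section{Main results}

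It remains to put the pieces together.

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
Let $G$ have a nonabelian free subgroup, and let $F\subset G$ be a finite set, which we may take to be nonempty. Proposition~\ref{prop:exist} supplies arbitrarily large $F$-spreaders $S$. When $S$ is large enough, the finite set $F\cup S$ is a tile by Proposition~\ref{prop:tile}. This proves Theorem~\ref{thmB}, and Theorem~\ref{thmA} follows by Lemma~\ref{lem:free}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
Virtually solvable groups are elementary amenable, and hence monotileable \cite{Chou}. By Theorem~\ref{thmB}, it suffices to know that each group in the statement is virtually solvable or has a nonabelian free subgroup.

A one-relator group is solvable or contains a free group of rank two, by a theorem of Karrass and Solitar \cite{KS}. In an Artin group, the squares of two standard generators that are not joined by an edge labelled $2$ generate a free group of rank two \cite{CP}; if there are no such generators, the group is abelian. Finally, a group acting properly and cocompactly on a $\operatorname{CAT}(0)$ cube complex is virtually abelian or contains a free group of rank two, by a theorem of Sageev and Wise \cite{SW}.
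\end{proof}

We end with two questions. By Theorem~\ref{thmB}, a counterexample to the problem of Chou and Weiss cannot contain a nonabelian free group. Our method says nothing about amenable groups: when $|T|\geq2$, the hypothesis of Lemma~\ref{lem:criterion} forces $|XT^{-1}T|\geq2|X|$ for every finite $X$. This obstruction disappears for nonamenable groups without free subgroups.

\begin{question}
Is every nonamenable group monotileable?
\end{question}

The tiles that we construct for different sets $F$ are unrelated to one another, whereas the CCC property of \cite{GJS} asks for a sequence of tilings in which each refines the next. The following extends a question from \cite{MM}.

\begin{question}
Does every countable group with a nonabelian free subgroup have the CCC property?
\end{question}

\end{document}
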